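\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\nH}[1]{\Vert #1\Vert_{\HH}}
\newcommand{\nV}[1]{\Vert #1\Vert_{\VV}}
\newcommand{\nD}[1]{\Vert #1\Vert_{\VV'}}
\newcommand{\nX}[1]{\Vert #1\Vert_{\XX}}
\newcommand{\nU}[1]{\Vert #1\Vert_{\UU}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exponential attractors for two-phase flows]{On exponential attractors
for regularized two-phase flows: a proof at the energy level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
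Gal and Tachim Medjo constructed exponential attractors for a three-parameter
family of regularized Navier--Stokes equations coupled with the Allen--Cahn
equation. They used separate arguments for the parabolic members of the family
and for those of Voigt type. We give one short proof for both. The coupled
system is written as a single equation with a skew-symmetric nonlinearity, and
the energy inequality for the difference of two solutions then yields
uniqueness, regularity and finite dimensionality. No higher-order energy
estimate is needed. The resulting attractors are at least as regular as the
known ones, and strictly more regular for the models of Voigt type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a diffuse-interface description of two incompressible fluids of equal
density, the velocity $u$ transports an order parameter $\phi\in[-1,1]$, which
acts back on the flow through a capillary force. Since uniqueness is out of
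reach for the three-dimensional Navier--Stokes equations, the equation for $u$
is often regularized. Building on the single-fluid framework of \cite{HLT}, Gal
and Tachim Medjo \cite{GM} studied the family
\begin{equation}\label{pde}
\left\{
\begin{array}{l}
\partial_t u+A_0u+B_0(u,u)+\nabla p=(A_1\phi)\nabla\phi+g,
\qquad \operatorname{div}u=0,\\[2pt]
\partial_t\phi+Nu\cdot\nabla\phi+A_1\phi+f(\phi)=0,
\end{array}
\right.
\end{equation}
on a compact Riemannian manifold of dimension $n=2,3$. The dissipation $A_0$
has order $2\theta\ge0$, the filter $N$ has order $-2\theta_2$, and typically
$A_1=-\Delta$. The basic example of $B_0$ is $(Mu\cdot\nabla)Nu$, with a second
filter $M$ of order $-2\theta_1$.

The central theorem of \cite{GM} on the dynamics of \eqref{pde} asserts the
existence of a regular \emph{exponential attractor}: a compact, positively
invariant set of finite fractal dimension which attracts bounded sets at an
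exponential rate \cite{EFNT}. It is stated in two parts, Theorems 5.8 and 5.18
(we follow the numbering of the arXiv version). The existing proofs run as
follows.

\textbf{(I)} For $\theta>0$, the argument in \cite{GM} rests on three
higher-order energy estimates: one for solutions, one for their time
derivatives, and one for differences of solutions. Each distinguishes $n=2$
from $n=3$. The two-dimensional system without regularization had been treated
earlier by Gal and Grasselli \cite{GG}.

\textbf{(II)} For $\theta=0$, the velocity gains no smoothness in finite time.
Here \cite{GM} uses three decompositions into coupled systems, each with its
own higher-order estimate. These are combined with an abstract regularity
theorem and with the transitivity of exponential attraction \cite{FGMZ}. Even
for the Navier--Stokes--Voigt equations without a phase field, the proof of
Coti Zelati and Gal \cite{CZG} uses two decompositions, higher-order estimates
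and transitivity. We know of no proof for the family \eqref{pde} other than the
original one.

Our goal is to prove both parts together, along with the well-posedness on
which they depend, without using any result of \cite{GM}. (The singular limits
and the convergence to equilibria studied there are not considered.) The key
step is to multiply the uniqueness inequality by $t^4$. For the difference $w$
of two solutions this gives
\begin{equation}\label{key}
\nH{w(1)}\le C\int_0^1\nD{w(t)}\,dt,
\end{equation}
where $\VV\subset\HH\subset\VV'$ are the energy spaces. Applied to a solution
and its time shift, \eqref{key} bounds the time derivative in $\HH$, and
spatial regularity can then be read off from the equations. Once solutions are
bounded in $\VV$, the same difference inequality shows that the flow contracts
modulo finitely many coordinates, and the attractor is built by counting. The
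case $\theta=0$ needs only one application of Duhamel's formula in addition.

Several ingredients are borrowed. Abstract equations with a skew-symmetric
nonlinearity are classical \cite{T,CM}, and the cancellation between transport
and capillarity is the one behind the energy law of \cite{LL,GG,GM}. Time
regularity is derived from difference estimates in the quasi-stability theory
of Chueshov and Lasiecka \cite{CL}; see \cite{BEKP} for non-Newtonian fluids.
The use of solution segments on a time interval comes from M\'alek and
Pra\v{z}\'ak \cite{MP}. The covering construction goes back to \cite{EFNT,P}
and is surveyed in \cite{CS}, and our count balances growth against attraction
as in \cite{FGMZ}. Subtracting the linear flow is a familiar device for the
Voigt equations \cite{KT,CZG}. Our contribution is the observation that these
tools, with the form \eqref{b} below and with \eqref{key}, replace all the
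higher-order estimates in (I) and (II).

Section \ref{s:prelim} lists the hypotheses and reformulates the system.
Section \ref{s:well} treats existence, stability and regularity. The main
result, Theorem \ref{main}, is proved in Section \ref{s:long}, where the two
theorems of \cite{GM} are also deduced from it. Section \ref{s:rem} gives
examples, and the Appendix recalls a standard chain rule.

\section{Preliminary material}\label{s:prelim}

We work in the setting of \cite[Section 2]{GM}. Let $\Omega$ be a smooth
compact Riemannian manifold of dimension $n\in\{2,3\}$, possibly with boundary.
Let $\Lambda$ be a positive self-adjoint operator with compact inverse in a
closed space $V^0$ of square-integrable vector fields. Let $A_1\ge0$ be
self-adjoint in $W^0=L^2(\Omega)$ with compact resolvent, and put $A=I+A_1$.
The scales
\[
V^r=D(\Lambda^r),\qquad W^r=D(A^{r/2}),\qquad r\in\mathbb R,
\]
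have norms $\Vert\cdot\Vert_r$, and $\langle\cdot,\cdot\rangle$ extends the
$L^2$ product. For $r\ge0$ both spaces embed continuously in $H^r$, and $W^1$
is closed in $H^1$. For every $r$, the self-adjoint operators
$A_0:V^r\to V^{r-2\theta}$ and $N:V^r\to V^{r+2\theta_2}$ are bounded, and
\begin{gather}
\langle v,Nv\rangle\ge c\Vert v\Vert_{-\theta_2}^2,\qquad
\langle A_0v,Nv\rangle\ge c\Vert v\Vert_{\theta-\theta_2}^2,\label{coer}\\
\langle A_0v,\Lambda^{2r}v\rangle\ge
c_r\Vert v\Vert_{r+\theta}^2-C_r\Vert v\Vert_r^2.\label{gard}
\end{gather}
Throughout, $c$ and $C$ are positive constants determined by the data of the
problem. Given a bilinear map $B_0$, we write
$b_0(u,v,w)=\langle B_0(u,v),w\rangle$ and
\[
B_1(u,\phi)=Nu\cdot\nabla\phi,\qquad
\langle R_0(\psi,\phi),v\rangle=\int_\Omega\psi\,v\cdot\nabla\phi .
\]
With a time-independent force $g$, problem \eqref{pde} reads
\begin{equation}\label{sys}
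\left\{
\begin{array}{l}
\partial_tu+A_0u+B_0(u,u)=R_0(A_1\phi,\phi)+g,\\[2pt]
\partial_t\phi+A_1\phi+B_1(u,\phi)+f(\phi)=0.
\end{array}
\right.
\end{equation}
The following hypotheses are in force from now on.

\begin{itemize}
\item[(H1)] $\theta\ge0$. If $n=2$, then $\theta_2\ge0$ and
$\theta+\theta_2\ge1$. If $n=3$, then $\theta_2\ge1$.

\item[(H2)] $f\in C^1(\mathbb R)$ and $f(-1)\le0\le f(1)$.

\item[(H3)] $b_0(u,v,Nv)=0$ and $\langle B_1(u,\psi),\psi\rangle=0$ for
$u,v\in V^{\theta-\theta_2}$, $\psi\in W^1$.

\item[(H4)] $b_0$ is bounded on
$V^{\sigma_1}\times V^{\theta-\theta_2}\times V^{\sigma_2}$ for some
$\sigma_1\le\theta-\theta_2$ and $\sigma_2\le\theta+\theta_2$ with
$\sigma_1+\sigma_2\le\theta$. It is also bounded on
$V^{\bar\sigma}\times V^{\bar\sigma}\times V^{\bar\gamma}$ for some
$\bar\sigma<\theta-\theta_2$ and some $\bar\gamma$.

\item[(H5)] For some $\beta>-\theta_2$, we have $g\in V^{\beta-\theta}$ and
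$b_0$ is bounded on
$V^{\theta-\theta_2}\times V^{\theta-\theta_2}\times V^{\theta-\beta}$.
If $\theta>0$, then $\beta\le\theta-\theta_2$. If $\theta=0$, then
$\beta\le-\frac12$ and $A_0$ is coercive for some equivalent inner product on
$V^\beta$.
\end{itemize}
Two further properties concern only the boundary conditions attached to $A_1$.
For $\phi\in W^2$, $\psi\in W^3$ and $u\in V^{\theta-\theta_2}$, we require
\begin{gather}
(\phi-1)^+\in W^1,\qquad\langle A_1\phi,(\phi-1)^+\rangle\ge0,\label{bc1}\\
f(\phi)\in W^1,\qquad B_1(u,\psi)\in W^1.\label{bc2}
\end{gather}

\begin{remark}\label{r:bc}
Both are implicit in the setting of \cite{GM}. The first underlies the maximum
principle \cite[Proposition 3.1]{GM}. The second is used whenever $A_1^{1/2}$
is applied to $f(\phi)$ or $B_1(u,\phi)$, as in the proof of
\cite[Theorem 3.6]{GM}. They hold for $A_1=-\Delta$ on a closed manifold or
with the Neumann condition, where $W^1=H^1$. When $\theta=0$, we use
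\eqref{bc2} only to improve $W^2$ to $W^3$.
\end{remark}

Put $\sigma=\max\{\bar\sigma,\theta-2\theta_2-\beta\}$, so that
$\sigma<\theta-\theta_2$. For pairs $z=(u,\phi)$ we use the spaces
\begin{align*}
\HH&=V^{-\theta_2}\times W^1, & \VV&=V^{\theta-\theta_2}\times W^2,\\
\XX&=V^{\theta/2-\theta_2}\times W^{3/2}, & \UU&=V^{\sigma}\times W^{3/2}.
\end{align*}
For $y=(v,\psi)$, define the inner product of $\HH$ and a bounded form on $\VV$
by
\[
(z,y)=\langle u,Nv\rangle+\langle\phi,A\psi\rangle,\qquad
a(z,y)=\langle A_0u,Nv\rangle+\langle A\phi,A\psi\rangle .
\]
We scale the norm of $\VV$ so that $\nH z\le\nV z$, and fix $\kappa>0$ with
$a(z,z)\ge\kappa\nV z^2$.

By \eqref{gard} and the Lax--Milgram lemma,
\begin{equation}\label{iso}
A_0+\lambda:V^{r+\theta}\to V^{r-\theta}\ \text{ is an isomorphism for }
\lambda\ge C_r.
\end{equation}
By \eqref{coer}, so is
$N(A_0+\lambda):V^{\theta-\theta_2}\to V^{\theta_2-\theta}$. Taking
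$r=-\theta_2$, we see that $N$ maps $V^{-\theta-\theta_2}$ isomorphically onto
$V^{\theta_2-\theta}$. Hence $(\cdot,\cdot)$ identifies $\VV'$ with
$V^{-\theta-\theta_2}\times W^0$. Duality and interpolation give
\begin{equation}\label{interp}
\nD z\le\nH z,\qquad\nH z^2\le\nV z\nD z,\qquad\nX z^2\le C\nH z\nV z .
\end{equation}
Let $P_m$ project the two components onto the first $m$ eigenvectors of
$\Lambda$ and $A$, and let $\VV_m$ be its range. Both indices of $\UU$ are
smaller than those of $\VV$. Thus for every $\varepsilon>0$ there is an $m$
such that
\begin{equation}\label{tail}
\nU z\le\varepsilon\nV z+C_\varepsilon\nH{P_mz}.
\end{equation}

For $z_i=(u_i,\phi_i)$, we collect all quadratic terms in the form
\begin{equation}\label{b}
b(z_1,z_2,z_3)=b_0(u_1,u_2,Nu_3)+\langle B_1(u_2,\phi_1),A\phi_3\rangle
-\langle B_1(u_3,\phi_1),A\phi_2\rangle .
\end{equation}

\begin{lemma}\label{l:b}
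The form $b$ is bounded on $\VV^3$, and for $z,w\in\VV$ we have $b(z,w,w)=0$
and
\begin{align}
|b(w,z,w)|&\le C\big(\nV z\nH w+\nX z\nX w\big)\nV w,\label{b1}\\
|b(w,z,w)|&\le C\nV z\nU w\nV w.\label{b2}
\end{align}
\end{lemma}

\begin{proof}
By (H1), $\theta/2+\theta_2\ge(n-1)/2$. H\"older's inequality, with exponents
$(4,4)$ if $n=2$ and $(6,3)$ if $n=3$, and Sobolev embedding therefore give
\begin{equation}\label{B1}
\Vert B_1(u,\phi)\Vert_0\le C\Vert u\Vert_{\theta/2-\theta_2}
\Vert\phi\Vert_{3/2}.
\end{equation}
Boundedness follows from \eqref{B1} and (H4), and $b(z,w,w)=0$ follows from
(H3).

In (H4) we may increase $\sigma_1,\sigma_2$ within their ranges until their sum
is $\theta$. Then $\sigma_1=\tau\theta-\theta_2$ and
$\sigma_2=(1-\tau)\theta+\theta_2$ for some $\tau\in[0,1]$. By (H3) and
interpolation,
\begin{equation}\label{B0}
|b_0(v,v,Nu)|=|b_0(v,u,Nv)|\le C\Vert u\Vert_{\theta-\theta_2}
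\Vert v\Vert_{-\theta_2}\Vert v\Vert_{\theta-\theta_2}.
\end{equation}
By (H5), the same quantity is at most
$C\Vert u\Vert_{\theta-\theta_2}\Vert v\Vert_\sigma
\Vert v\Vert_{\theta-\theta_2}$. Finally, for $z=(u,\phi)$ and $w=(v,\psi)$,
\eqref{B1} bounds the other two terms of $b(w,z,w)$ by
\[
C\Vert\psi\Vert_{3/2}\big(\nX z\nV w+\nX w\nV z\big).
\]
Since $\Vert\psi\Vert_{3/2}$ is controlled both by $\nX w$ and by $\nU w$, the
two estimates follow, using \eqref{interp} for the first.
\end{proof}

The phase space is
$\mathcal Y=\{(u,\phi)\in\HH:|\phi|\le1\text{ a.e.}\}$, a closed subset of
$\HH$ with the induced metric.

\begin{definition}
A weak solution is a $\mathcal Y$-valued function $z$ which belongs to
$L^\infty(0,T;\HH)\cap L^2(0,T;\VV)$ for every $T>0$ and satisfies \eqref{sys}
in the sense of $\VV'$-valued distributions.
\end{definition}

Let $\tilde f(r)=f(r)-r$ on $[-1,1]$, and extend $\tilde f$ by its endpoint
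values. Then $G(z)=(g,-\tilde f(\phi))$ satisfies
\begin{equation}\label{G}
\nD{G(z)}\le C,\qquad\nD{G(z_1)-G(z_2)}\le C\Vert\phi_1-\phi_2\Vert_0 .
\end{equation}
By (H3), $R_0(\phi,\phi)=0$. So, as long as $|\phi|\le1$, system \eqref{sys} is
equivalent to
\begin{equation}\label{abs}
(z',y)+a(z,y)+b(z,z,y)=(G(z),y)\qquad\text{for all }y\in\VV .
\end{equation}

Let $z\in L^\infty(\HH)\cap L^2(\VV)$ solve \eqref{abs} on a bounded interval.
Then $z\in L^4(\XX)$ by \eqref{interp}. By \eqref{B1} and \eqref{B0}, the first
two terms of $b(z,z,y)$ are at most $C\nH z\nV z\nV y$, and the third is at
most $C\nX z\nV z\nX y$. Hence
\begin{equation}\label{zt}
z'\in L^2(\VV')+L^{4/3}(\XX').
\end{equation}
By Lemma \ref{chain}, $z$ is continuous in $\HH$, and we may test with $z$ or
with the difference of two such solutions.

\section{Well-posedness results}\label{s:well}

\subsection{Existence of weak solutions}

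\begin{theorem}\label{t:exist}
Every $z_0\in\mathcal Y$ is the initial value of a weak solution. There is a
constant $C_0$ such that all weak solutions satisfy
\begin{equation}\label{energy}
\frac{d}{dt}\nH z^2+\kappa\nV z^2\le C_0 .
\end{equation}
\end{theorem}

\begin{proof}
Taking $y=z$ in \eqref{abs} and using \eqref{G} gives \eqref{energy}. The same
inequality holds for the Galerkin solutions $z_m$ of \eqref{abs} in $\VV_m$,
started at the $\HH$-orthogonal projection of $z_0$. They are therefore global
and bounded in $L^\infty(0,T;\HH)\cap L^2(0,T;\VV)$.

For fixed $y\in\bigcup_j\VV_j$ and large $m$, the derivative of $(z_m,y)$ is
bounded in $L^{4/3}(0,T)$, as in \eqref{zt}. By the Arzel\`a--Ascoli theorem, a
subsequence converges to a weakly continuous $z$ with $z(0)=z_0$, weakly in
$\HH$ at each time and weakly in $L^2(0,T;\VV)$. By \eqref{tail}, it converges
strongly in $L^2(0,T;\UU)$. The first term of $b(z_m,z_m,y)$ then converges by
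(H4), and each of the others pairs a weakly convergent factor with a strongly
convergent one. So $z$ solves \eqref{abs}.

It remains to see that $|\phi|\le1$. All terms of
$\partial_t\phi+A_1\phi+B_1(u,\phi)+\phi+\tilde f(\phi)=0$ lie in
$L^2(0,T;W^0)$. Multiply by $\psi=(\phi-1)^+$. We have
$\langle B_1(u,\phi),\psi\rangle=\langle B_1(u,\psi),\psi\rangle=0$, and
$\phi+\tilde f(\phi)\ge f(1)\ge0$ where $\phi>1$. With \eqref{bc1} this gives
$\frac{d}{dt}\Vert\psi\Vert_0^2\le0$, so $\phi\le1$. The same argument applies
to $-\phi$.
\end{proof}

If $\nH{z_0}\le R$, then \eqref{energy} yields, for all $t\ge0$,
\begin{equation}\label{diss}
\nH{z(t)}^2\le e^{-\kappa t}R^2+(1-e^{-\kappa t})\frac{C_0}{\kappa},\qquad
\int_t^{t+1}\nV{z(s)}^2\,ds\le C_R .
\end{equation}

\subsection{Uniqueness and stability}

Let $z_1,z_2$ be weak solutions and $w=(v,\psi)=z_1-z_2$. Since
$b(z_1,w,w)=0$, testing the difference of their equations with $w$ gives
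\begin{equation}\label{diff}
\frac12\frac{d}{dt}\nH w^2+\kappa\nV w^2\le|b(w,z_2,w)|
+C\Vert\psi\Vert_0\nV w .
\end{equation}
We estimate the right-hand side twice: now by \eqref{b1}, and in Lemma
\ref{l:cover} by \eqref{b2}.

\begin{theorem}\label{t:stab}
If $\nH{z_i(0)}\le R$, then
\begin{equation}\label{stab}
\frac{d}{dt}\nH w^2+\kappa\nV w^2\le h(t)\nH w^2,
\end{equation}
where $h\ge0$ and $\int_t^{t+1}h\le C_R$ for all $t\ge0$. Consequently,
\begin{equation}\label{lip}
\nH{w(t)}^2+\kappa\int_0^t\nV w^2\,ds\le e^{C_R(1+t)}\nH{w(0)}^2 .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{b1} and \eqref{interp}, the right-hand side of \eqref{diff} is at
most
\[
C(1+\nV{z_2})\nH w\nV w+C\nX{z_2}\nH w^{1/2}\nV w^{3/2}.
\]
Young's inequality gives \eqref{stab} with $h=C(1+\nV{z_2}^2+\nX{z_2}^4)$. The
bound on $h$ follows from \eqref{interp} and \eqref{diss}, and \eqref{lip}
follows from Gronwall's lemma.
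\end{proof}

Weak solutions thus define a continuous semigroup $S(t)$ on $\mathcal Y$. Set
\[
\mathcal B_0=\{z\in\mathcal Y:\nH z^2\le1+C_0/\kappa\},\qquad
\mathcal B=S(1)\mathcal B_0 .
\]
By \eqref{diss}, both sets are positively invariant, and
\begin{equation}\label{enter}
S(t)z_0\in\mathcal B\quad\text{if }\nH{z_0}\le R\text{ and }
t\ge t_R:=1+2\kappa^{-1}\log(1+R).
\end{equation}

\subsection{Regularity of weak solutions}

We first obtain regularity in time, and deduce regularity in space from it.

\begin{lemma}\label{l:time}
We have $\nH{S(\tau)z-z}\le C\tau$ for all $z\in\mathcal B$ and $\tau\ge0$.
\end{lemma}

\begin{proof}
Let $w$ be the difference of two solutions starting in $\mathcal B_0$, and put
$\eta(t)=t^2\nH{w(t)}$. By \eqref{stab}, \eqref{interp} and Young's inequality,
\begin{align*}
(\eta^2)'&\le h\eta^2+4t^3\nV w\nD w-\kappa t^4\nV w^2\\
&\le h\eta^2+\frac4\kappa t^2\nD w^2\le h\eta^2+\frac4\kappa\,\eta\,\nD w .
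\end{align*}
As $\eta(0)=0$, Gronwall's lemma gives
$\max_{[0,1]}\eta^2\le C(\max_{[0,1]}\eta)\int_0^1\nD w\,dt$. This proves
\eqref{key}.

Now let $z(0)\in\mathcal B_0$ and $0<\tau\le1$, and take
$w(t)=z(t+\tau)-z(t)$. Equation \eqref{abs} gives $\nD{z'}\le C(1+\nV z^2)$. By
\eqref{key} and \eqref{diss},
\[
\nH{S(\tau)z(1)-z(1)}\le C\tau\int_0^2\nD{z'}\,dt\le C\tau .
\]
For $\tau>1$ the claim holds because $\mathcal B$ is bounded and positively
invariant.
\end{proof}

\begin{theorem}\label{t:reg}
The set $\mathcal B$ is bounded in $V^{\theta-\theta_2}\times W^3$. If
$\theta>0$, it is bounded in $V^{\beta+\theta}\times W^3$.
\end{theorem}

\begin{proof}
Let $z=(u,\phi)$ be a solution starting in $\mathcal B$. Closed balls of the
spaces in question are closed in $\HH$, so it suffices to prove the bounds for
almost every $t$ and then let $t\to0$. By Lemma \ref{l:time}, $\nH{z'}\le C$
almost everywhere. Then \eqref{energy} gives
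\[
\kappa\nV z^2\le C_0+2\nH z\nH{z'}\le C .
\]
At a fixed time, and with a large constant $\lambda$, write \eqref{sys} as
\begin{align}
(A+\lambda)\phi+B_1(u,\phi)&=(1+\lambda)\phi-f(\phi)-\partial_t\phi,
\label{ell1}\\
(A_0+\lambda)u&=\lambda u-\partial_tu+g-B_0(u,u)+R_0(A_1\phi,\phi).
\label{ell2}
\end{align}

The right-hand side of \eqref{ell1} is bounded in $W^1$, by \eqref{bc2}. Since
$\theta+\theta_2\ge1$, the field $Nu$ is bounded in $H^1\subset L^6$. Since
$H^{7/4}\subset L^\infty\cap W^{1,3}$, we get for $\psi\in W^3$
\[
\Vert B_1(u,\psi)\Vert_1\le C\Vert\psi\Vert_{11/4}
\le\tfrac12\Vert\psi\Vert_3+C\Vert\psi\Vert_2 .
\]
So $\mathcal L=A+\lambda+B_1(u,\cdot)$ satisfies
$(\mathcal L\psi,A\psi)_{W^1}\ge\frac14\Vert\psi\Vert_3^2$ for large $\lambda$.
By the Lax--Milgram lemma, $\mathcal L:W^3\to W^1$ has an inverse of norm at
most $4$. Moreover, $\mathcal L$ is injective on $W^2$, because
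$\langle\mathcal L\psi,\psi\rangle\ge\Vert\psi\Vert_1^2$ by (H3). Hence
$\phi\in W^3$ and $\Vert\phi\Vert_3\le C$.

Let $\theta>0$, so that $\beta-\theta\le-\theta_2\le0$. In \eqref{ell2}, the
terms $u$ and $\partial_tu$ are bounded in $V^{-\theta_2}$. The terms $g$ and
$B_0(u,u)$ are bounded in $V^{\beta-\theta}$ by (H5). The last term is bounded
in $V^0$, as $\nabla\phi$ is now bounded in $L^\infty$. So the right-hand side
is bounded in $V^{\beta-\theta}$. Since $A_0+\lambda$ is injective on
$V^{\theta-\theta_2}$ by \eqref{coer}, \eqref{iso} with $r=\beta$ gives
$\Vert u\Vert_{\beta+\theta}\le C$.
\end{proof}

\section{Longtime behavior}\label{s:long}

Distances and diameters are taken in $\HH$. We write
$\dist(E,F)=\sup_{x\in E}\inf_{y\in F}\nH{x-y}$. The fractal dimension of $E$
is $\dim_FE=\limsup_{\varepsilon\to0}\log n_\varepsilon/\log(1/\varepsilon)$,
where $n_\varepsilon$ is the least number of $\varepsilon$-balls covering $E$.

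\subsection{A regular attracting set}

\begin{lemma}\label{l:attr}
There is a positively invariant set $\mathcal C\subset\mathcal B$, bounded in
$V^{\beta+\theta}\times W^3$, such that
$\dist(S(t)\mathcal B,\mathcal C)\le Ce^{-\kappa t}$ for $t\ge0$.
\end{lemma}

\begin{proof}
If $\theta>0$, take $\mathcal C=\mathcal B$. If $\theta=0$, then $A_0$ is a
bounded operator on each $V^r$. By coercivity,
$\nH{(e^{-tA_0}u_0,0)}\le e^{-\kappa t}\nH{(u_0,0)}$, and by (H5) the flow
$e^{-tA_0}$ also decays exponentially in $V^\beta$. Next,
\[
|\langle R_0(A_1\phi,\phi),v\rangle|
\le\Vert A_1\phi\Vert_{L^2}\Vert\nabla\phi\Vert_{L^6}\Vert v\Vert_{L^3}
\le C\Vert\phi\Vert_2^2\Vert v\Vert_{1/2}.
\]
Together with (H5), this gives
$\Vert\partial_tu+A_0u\Vert_\beta\le C(1+\nV z^2)$. By Duhamel's formula and
\eqref{diss}, every solution with $\nH{z(0)}\le R$ satisfies
\begin{equation}\label{duh}
\Vert u(t)-e^{-tA_0}u(0)\Vert_\beta
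\le C\int_0^te^{-c(t-s)}\big(1+\nV{z(s)}^2\big)\,ds\le C_R .
\end{equation}
By \eqref{duh} and Theorem \ref{t:reg}, the set
\[
\mathcal C_0=\big\{S(t)z_0-(e^{-tA_0}u_0,0):\ t\ge0,\
z_0=(u_0,\phi_0)\in\mathcal B\big\}\subset\mathcal Y
\]
is bounded in $V^\beta\times W^3$. Clearly
$\dist(S(t)\mathcal B,\mathcal C_0)\le Ce^{-\kappa t}$.

Choose $t_0$ by \eqref{enter} so that $S(t_0)\mathcal C_0\subset\mathcal B$,
and let $\mathcal C=\bigcup_{t\ge t_0}S(t)\mathcal C_0\subset\mathcal B$. Its
velocities are bounded in $V^\beta$ by \eqref{duh}, and its phase fields are
bounded in $W^3$ by Theorem \ref{t:reg}. Since $S(t_0)$ is Lipschitz on bounded
sets, $\dist(S(t_0+t)\mathcal B,\mathcal C)\le Ce^{-\kappa t}$. Times before
$t_0$ only affect the constant.
\end{proof}

\subsection{Global and exponential attractors}

Fix $T=\kappa^{-1}\log16$.

\begin{lemma}\label{l:cover}
There is an integer $K\ge2$ such that, whenever $E\subset\mathcal B$ has
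diameter at most $r$, the set $S(T)E$ is a union of at most $K$ sets of
diameter at most $r/2$.
\end{lemma}

\begin{proof}
Let $w(t)=S(t)z_1-S(t)z_2$ with $z_1,z_2\in\mathcal B$. Both solutions are
bounded in $\VV$. So, by \eqref{b2}, the right-hand side of \eqref{diff} is at
most $C\nU w\nV w$. By \eqref{tail} and Young's inequality, there are $m$ and
$C_1\ge1$ with $\frac{d}{dt}\nH w^2+\kappa\nH w^2\le C_1^2\nH{P_mw}^2$. Hence
\begin{equation}\label{sq}
\nH{w(T)}^2\le\tfrac1{16}\nH{w(0)}^2+C_1^2\int_0^T\nH{P_mw}^2\,dt .
\end{equation}
The bound in $\VV$ and \eqref{abs} also give $\nD{w'}\le C\nV w$. As
$P_m:\VV'\to\HH$ is bounded, \eqref{lip} yields a constant $C_2\ge1$ with
\begin{equation}\label{H1}
\Vert P_mw\Vert_{H^1(0,T;\HH)}\le C_2\nH{w(0)} .
\end{equation}

Put $\ell=C_1C_2$ and divide $(0,T)$ into $J=\lceil4\ell T\rceil$ equal
intervals. Give $\VV_m$ the norm of $\HH$, and let $\Pi$ be the orthogonal
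projection in $L^2(0,T;\VV_m)$ which averages over each interval. Its range is
a Euclidean space of dimension $D=2mJ$. By \eqref{H1}, the map
$\Phi(z)=C_1\Pi P_mS(\cdot)z$ from $\mathcal B$ to this space is
$\ell$-Lipschitz. Poincar\'e's inequality gives
$\Vert\xi\Vert_{L^2}^2\le\Vert\Pi\xi\Vert_{L^2}^2+(T/J)^2\Vert\xi'\Vert_{L^2}^2$.
Taking $\xi=P_mw$, we obtain from \eqref{sq} and \eqref{H1}
\[
\nH{S(T)z_1-S(T)z_2}^2\le\tfrac18\nH{z_1-z_2}^2+|\Phi(z_1)-\Phi(z_2)|^2 .
\]
Now $\Phi(E)$ lies in a cube of side $\ell r$. Cut it into
$K=\lceil\ell\sqrt{8D}\,\rceil^D$ cubes of diameter at most $r/\sqrt8$. If
$z_1,z_2\in E$ are sent into the same small cube, then
$\nH{S(T)z_1-S(T)z_2}^2\le r^2/4$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Under the hypotheses of Section \ref{s:prelim}, there is a set
$\mathcal M\subset\mathcal Y$, bounded in $V^{\beta+\theta}\times W^3$, with
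the following properties.

(a) $\mathcal M$ is compact, and $S(t)\mathcal M\subset\mathcal M$ for all
$t\ge0$.

(b) $\dim_F\mathcal M$ is finite, and is bounded explicitly by \eqref{dim}.

(c) If $B\subset\mathcal Y$ and $\nH z\le R$ on $B$, then
\[
\dist(S(t)B,\mathcal M)\le C(1+R)^{3/2}e^{-\kappa t/4}
\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1} (Construction). By Lemma \ref{l:cover} and induction,
$S(kT)\mathcal B$ is a union of at most $K^k$ nonempty sets of diameter at most
$C2^{-k}$. By Lemma \ref{l:attr}, we can choose for each of them a point of
$\mathcal C$ within $C16^{-k}$ of one of its points. This gives finite sets
$E_k\subset\mathcal C$, $k\ge0$, with
\begin{equation}\label{net}
\#E_k\le K^k,\qquad
\dist(S(kT)\mathcal B,E_k)+\dist(E_k,S(kT)\mathcal B)\le C2^{-k}.
\end{equation}
Let $\mathcal M$ be the closure in $\HH$ of
\[
\{S(t)x:\ t\ge0,\ x\in E_k,\ k\ge0\}\subset\mathcal C .
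\]
It is positively invariant, because $S(t)$ is continuous. It is bounded in
$V^{\beta+\theta}\times W^3$, which embeds compactly in $\HH$. This proves (a).

\emph{Step 2} (Attraction). If $kT\le t-t_R<(k+1)T$, then
$S(t)B\subset S(kT)\mathcal B$ by \eqref{enter}. Since $\log2=\kappa T/4$,
\eqref{net} gives
\[
\dist(S(t)B,\mathcal M)\le C2^{-k}\le Ce^{-\kappa(t-t_R)/4}.
\]
For $t\le t_R$, the distance is at most $C(1+R)$ by \eqref{diss}. As
$e^{\kappa t_R/4}=C(1+R)^{1/2}$, we obtain (c).

\emph{Step 3} (Dimension). By \eqref{lip}, there is an integer $p\ge1$ such
that $S(t)$ has Lipschitz constant at most $C2^{pt/T}$ on $\mathcal B$. Fix
$j\ge1$, and consider a point $S(t)x$ with $x\in E_k$. There are three cases.

\begin{itemize}
\item If $t\ge jT$, the point lies in $S(jT)\mathcal B$.

\item If $t<jT$ and $k\ge(p+1)j$, choose $x'\in S(kT)\mathcal B$ within
$C2^{-k}$ of $x$. Then $S(t)x'\in S(jT)\mathcal B$ and
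$\nH{S(t)x-S(t)x'}\le C2^{pj-k}\le C2^{-j}$.

\item Otherwise, the point lies on one of at most
$\sum_{k<(p+1)j}K^k\le K^{(p+1)j}$ trajectories restricted to $[0,jT]$. By
Lemma \ref{l:time}, each of these is covered by $j2^j$ balls of radius
$C2^{-j}$.
\end{itemize}
In the first two cases, the point is within $C2^{-j}$ of $E_j$, by \eqref{net}.
So $\mathcal M$ is covered by $K^j+j2^jK^{(p+1)j}$ closed balls of radius
$C2^{-j}$, with $C$ independent of $j$. Therefore
\begin{equation}\label{dim}
\dim_F\mathcal M\le1+(p+1)\log_2K .
\end{equation}
The numbers $p$, $K$ and the constant in (c) come from explicit inequalities.
They can be computed from the constants in the hypotheses, the Sobolev
constants, and the eigenvalues of $\Lambda$ and $A$ entering \eqref{tail}.
\end{proof}

\begin{corollary}
Theorems 5.8 and 5.18 of \cite{GM} hold.
\end{corollary}

\begin{proof}
Both are set in the framework of Section \ref{s:prelim} (see Remark
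\ref{r:bc}), and both assume the hypotheses of
\cite[Theorems 3.2 and 3.4]{GM}, which contain (H1)--(H4). Both assert (a), (b)
and exponential attraction with computable constants. It remains to check (H5)
and to compare regularity.

Theorem 5.8 concerns $\theta>0$. Among its assumptions are
$-\theta_2<\beta\le\theta-\theta_2$, $g\in V^{\beta-\theta}$, and the
boundedness of $b_0$ on $V^\beta\times V^\beta\times V^{\theta-\beta}$. These
imply (H5), since $V^{\theta-\theta_2}\subset V^\beta$. It asserts a bound in
$V^{2\theta+\gamma}\times D(A_1^{3/2})$ for certain $\gamma\le\beta-\theta$,
and $V^{\beta+\theta}\times W^3$ embeds in that space.

Theorem 5.18 concerns $\theta=0$, so that $\theta_2\ge1$. Among its assumptions
are $g\in V^\beta$, the coercivity of $A_0$ on $V^\beta$, the boundedness of
$b_0$ on $V^{-\theta_2}\times V^{-\theta_2}\times V^{-\beta}$, and
$-\theta_2<\beta<\frac12-\frac{\theta_2}2-\frac n4$. The last number is at most
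$-\frac12$, so (H5) holds. It asserts a bound in $V^\beta\times D(A_1^s)$ for
certain $s\le1$, and already $V^\beta\times W^2$ embeds in that space.
\end{proof}

A continuous semigroup with a compact set attracting all bounded sets has a
global attractor inside that set; see, e.g., \cite[Section 2]{CS}. This gives
the following.

\begin{corollary}
The semigroup $S(t)$ has a global attractor in $\mathcal Y$. It is bounded in
$V^{\beta+\theta}\times W^3$, and its fractal dimension obeys the bound
\eqref{dim}.
\end{corollary}

\section{Remarks on some particular models}\label{s:rem}

Consider mean-free, divergence-free fields on a flat torus, with $A_1=-\Delta$,
$M=(I-\alpha^2\Delta)^{-\theta_1}$, $N=(I-\alpha^2\Delta)^{-\theta_2}$ and
\[
b_0(u,v,w)=\int_\Omega\big((Mu\cdot\nabla)Nv\big)\cdot w .
\]
Take $A_0=-\nu\Delta$ if $\theta=1$, and $A_0=-\nu\Delta N$ for the Voigt
model. Integration by parts gives (H3), and also the second part of (H4) with
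$\bar\sigma=-\theta_1-\theta_2$ and $\bar\gamma$ large. The remaining bounds on
$b_0$ follow from the H\"older and Sobolev inequalities, with the exponents of
Table \ref{tab}.

\begin{table}[ht]
\caption{Admissible exponents and the regularity given by Theorem \ref{main},
for $g\in V^{\beta-\theta}$.}\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Fluid model & $n$ & $(\theta,\theta_1,\theta_2)$ & $(\sigma_1,\sigma_2)$ &
$\beta$ & $\mathcal M$ bounded in\\ \hline
Navier--Stokes & $2$ & $(1,0,0)$ & $(1/2,1/2)$ & $(0,1)$ &
$V^{1+\beta}\times W^3$\\
Modified Leray-$\alpha$ & $3$ & $(1,0,1)$ & $(0,1)$ & $0$ & $V^1\times W^3$\\
Simplified Bardina & $3$ & $(1,1,1)$ & $(0,1)$ & $0$ & $V^1\times W^3$\\
Navier--Stokes--Voigt & $3$ & $(0,1,1)$ & $(-1,1)$ & $-1/2$ &
$V^{-1/2}\times W^3$\\ \hline
\end{tabular}
\end{center}
\end{table}

For the Voigt model, \cite[Theorem 5.18]{GM} gives $V^\beta\times W^{2s}$ with
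$\beta<-3/4$ and $2s<3/2$, so both components are improved. For the first
model, suppose $g\in V^0$. The bound in $V^{3/2}$ makes $B_0(u,u)$ bounded in
$V^0$, and a second use of \eqref{ell2} gives the regularity $V^2\times W^3$
found in \cite{GG}.

\section{Appendix}

The following form of the Lions--Magenes lemma, which is proved by
mollification in time, can be found in \cite[Theorem II.1.8]{CV}.

\begin{lemma}\label{chain}
Let $\VV\subset\XX\subset\HH$ be Hilbert spaces with dense continuous
embeddings, and identify $\HH$ with its dual. Suppose that
\[
z\in L^2(0,T;\VV)\cap L^4(0,T;\XX),\qquad
z'\in L^2(0,T;\VV')+L^{4/3}(0,T;\XX').
\]
Then $z\in C([0,T];\HH)$, the function $\nH z^2$ is absolutely continuous, and
$\frac{d}{dt}\nH z^2=2(z',z)$ almost everywhere.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{BEKP} M. Bul\'{\i}\v{c}ek, F. Ettwein, P. Kaplick\'y and
D. Pra\v{z}\'ak, \emph{On uniqueness and time regularity of flows of power-law
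like non-Newtonian fluids}, Math. Methods Appl. Sci. 33 (2010), 1995--2010.

\bibitem{CV} V. V. Chepyzhov and M. I. Vishik, \emph{Attractors for Equations
of Mathematical Physics}, Amer. Math. Soc., Providence, 2002.

\bibitem{CL} I. Chueshov and I. Lasiecka, \emph{Long-time behavior of second
order evolution equations with nonlinear damping}, Mem. Amer. Math. Soc. 195
(2008), no. 912.

\bibitem{CM} I. Chueshov and A. Millet, \emph{Stochastic 2D hydrodynamical type
systems: well posedness and large deviations}, Appl. Math. Optim. 61 (2010),
379--420.

\bibitem{CZG} M. Coti Zelati and C. G. Gal, \emph{Singular limits of Voigt
models in fluid dynamics}, arXiv:1408.3497.

\bibitem{CS} R. Czaja and S. Sonner, \emph{A panoramic view of exponential
attractors}, arXiv:2506.10388.

\bibitem{EFNT} A. Eden, C. Foias, B. Nicolaenko and R. Temam,
\emph{Exponential Attractors for Dissipative Evolution Equations},
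Masson, Paris, 1994.

\bibitem{FGMZ} P. Fabrie, C. Galusinski, A. Miranville and S. Zelik,
\emph{Uniform exponential attractors for a singularly perturbed damped wave
equation}, Discrete Contin. Dyn. Syst. 10 (2004), 211--238.

\bibitem{GG} C. G. Gal and M. Grasselli, \emph{Longtime behavior for a model of
homogeneous incompressible two-phase flows}, Discrete Contin. Dyn. Syst. 28
(2010), 1--39.

\bibitem{GM} C. G. Gal and T. Tachim Medjo, \emph{On a regularized family of
models for homogeneous incompressible two-phase flows}, J. Nonlinear Sci. 24
(2014), 1033--1103; arXiv:1409.4293.

\bibitem{HLT} M. Holst, E. Lunasin and G. Tsogtgerel, \emph{Analysis of a
general family of regularized Navier--Stokes and MHD models}, J. Nonlinear Sci.
20 (2010), 523--567.

\bibitem{KT} V. K. Kalantarov and E. S. Titi, \emph{Global attractors and
determining modes for the 3D Navier--Stokes--Voight equations},
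arXiv:0705.3972.

\bibitem{LL} F.-H. Lin and C. Liu, \emph{Nonparabolic dissipative systems
modeling the flow of liquid crystals}, Comm. Pure Appl. Math. 48 (1995),
501--537.

\bibitem{MP} J. M\'alek and D. Pra\v{z}\'ak, \emph{Large time behavior via the
method of $\ell$-trajectories}, J. Differential Equations 181 (2002), 243--279.

\bibitem{P} D. Pra\v{z}\'ak, \emph{A necessary and sufficient condition for the
existence of an exponential attractor}, Cent. Eur. J. Math. 1 (2003), 411--417.

\bibitem{T} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics
and Physics}, 2nd ed., Springer, New York, 1997.

\end{thebibliography}

\end{document}
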